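# The third integral homology of SL₂(ℚ) and the refined Bloch groups of ℤ[1/n!]

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuitun Coronado and Hutchinson defined the refined Bloch group of a commutative ring and computed it for $\mathbb Z$ and $\mathbb Z[1/2]$. We compute it, together with $H_3(\mathrm{SL}_2,\mathbb Z)$, for every ring $\mathbb Z[1/n!]$ and for $\mathbb Q$. In particular
$$H_3(\mathrm{SL}_2(\mathbb Q),\mathbb Z)\cong \mathbb Z/24\oplus\bigoplus_{p\text{ prime}}\mathbb Z/(p+1).$$
We also show that the refined Bloch–Wigner sequence they asked about fails for every global field of characteristic different from 2. Finally, we give a negative answer to a question of Suslin.

## 1. Introduction

Homology has integer coefficients unless others are shown. Put $A_n=\mathbb Z[1/n!]$ and $A_\infty=\mathbb Q$.

Cuitun Coronado and Hutchinson [CH] attach to a commutative ring $A$ a refined pre-Bloch group $\mathcal{RP}(A)$ and a refined Bloch group $\mathcal{RB}(A)\subset\mathcal{RP}(A)$. When $A$ is a field, $\mathbb Z$ or $A_n$, there is a natural surjection $H_3(\mathrm{SL}_2(A))\to\mathcal{RB}(A)$. We write $\mathcal K(A)$ for its kernel.

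### Previous results

* In [CH, §8.4], using the computation of Adem and Naffah [AN], it is proved that
$$\mathcal K(A_2)\cong\mathbb Z/4,\qquad \mathcal{RB}(A_2)\cong\mathbb Z/6\oplus\mathbb Z/3,\qquad \mathcal{RP}(A_2)\cong\mathcal{RB}(A_2)\oplus\mathbb Z^2 .$$
* The homology of $\mathrm{SL}_2(\mathbb Z[1/m])$ is known for $m$ prime [AN], and by machine for most $m\le 50$ [BE]. The later results for general $m$ [H2, MRV] concern $H_2$.
* Hutchinson [H3] computed $H_3(\mathrm{SL}_2(\mathbb Q),\mathbb Z[1/2])$ and left the 2-torsion open. The integral problem was raised by Sah, quoting Lichtenbaum [Sa, pp. 307–308].
* [CH] ask whether, for local rings $A$, there is an exact sequence
$$0\to\widetilde{\mathrm{tor}(\mu_A,\mu_A)}\to H_3(\mathrm{SL}_2(A))\to\mathcal{RB}(A)\to0.\tag{BW}$$
For infinite fields, $\mathcal K(F)/\mathrm{tor}(\mu_F,\mu_F)$ is killed by 4 [H1]. The sequence is exact for local domains of characteristic 2 with large residue field [MT]. See [H4, TP] for recent work, and Remark 7.1 concerning [TP].
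* Suslin asked whether the natural map $H_3(\mathrm{SL}_2(F))_{F^\times}\to K_3^{\mathrm{ind}}(F)$ is an isomorphism for every infinite field [Sa, Question 4.4]. It is onto [HT], and it is an isomorphism after inverting 2 (see [Mz]).

### New results

Let $\kappa:H_3(\mathrm{SL}_2(\mathbb Q))\to K_3^{\mathrm{ind}}(\mathbb Q)\cong\mathbb Z/24$ be the natural map. In §3 we define residue maps $\rho_p:H_3(\mathrm{SL}_2(\mathbb Q))\to\mathbb Z/(p+1)$.

**Theorem A.** *For $2\le n\le\infty$, the maps $\kappa$ and $\rho_p$ induce an isomorphism*
$$H_3(\mathrm{SL}_2(A_n))\cong\mathbb Z/24\oplus\bigoplus_{p\le n}\mathbb Z/(p+1).$$

**Theorem B.** *For $2\le n\le\infty$, this isomorphism carries $\mathcal K(A_n)$ onto the sum of $\mathbb Z/4\subset\mathbb Z/24$ and the subgroups $\mathbb Z/2\subset\mathbb Z/(p+1)$ for odd $p\le n$. Hence*
$$\mathcal{RB}(A_n)\cong\mathbb Z/6\oplus\mathbb Z/3\oplus\bigoplus_{2<p\le n}\mathbb Z/\tfrac{p+1}2 .$$
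*If $n$ is finite and $h$ is the number of primes $\le n$, then*
$$\mathcal{RP}(A_n)\cong\mathcal{RB}(A_n)\oplus\mathbb Z^{\,2^{h+1}-2+\binom h2}.$$

The case $n=2$ is the result of [CH] quoted above.

**Theorem C.**

1. *If $F$ is a global field of characteristic $\ne2$, then $\mathcal K(F)$ is not finitely generated. So (BW) fails for $F$.*
2. *The group $H_3(\mathrm{SL}_2(\mathbb Q))_{\mathbb Q^\times}$ is infinite. So Suslin's question has a negative answer.*

We do not compute the unrefined Bloch groups of the rings $A_n$.

### Method

We invert one prime at a time. This follows Tate's computation of $K_2(\mathbb Q)$ [Mi, §11] and the use of trees in [AN, H2]. The main new ingredient is Theorem 4.1, which controls $H_2$ of the principal congruence subgroup of level $p$ in $\mathrm{SL}_2(A_{p-1})$. Its proof compares two tetrahedra $(\infty,0,1,x)$ and $(\infty,0,1,1/x)$ with $x\equiv-1 \pmod p$. Away from 2 we decompose into quadratic characters, as in [H3]. At 2 a filtration argument replaces this decomposition.

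## 2. Notation and quoted results

Let $Y(A)$ be the simplicial complex whose vertices are the unimodular vectors of $A^2$ up to units. A set of vertices is a simplex if any two of them form a basis. The group $\mathrm{PGL}_2(A)$ acts on $Y(A)$. We write the action on the left, by Möbius transformations.

Let $L_s$ be the free abelian group on ordered $s$-simplices. Let $L^\tau_\bullet$ be the complex $\ker d_2\to L_2\to L_1\to L_0$. In the spectral sequence
$$E^1_{t,s}=H_t(\mathrm{SL}_2(A),L^\tau_s)\tag{2.1}$$
one defines $\mathcal{RP}(A)=E^1_{0,3}$ and $\mathcal{RB}(A)=E^\infty_{0,3}$.

In $\mathrm{SL}_2$, let $T$ be the diagonal subgroup, $N$ the monomial subgroup, and $B$ the stabilizer of $\infty$. Put $w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Conjugation by $\mathrm{diag}(u,1)$ induces an operator $\langle u\rangle$ on homology, which depends only on the square class of $u$.

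We use the following known facts.

**(F1)** [CH, §4]. If $A$ is a field, $\mathbb Z$ or $A_n$, then $L_2\to L_1\to L_0\to\mathbb Z\to0$ is exact. Hence (2.1) converges to $H_*(\mathrm{SL}_2(A))$.

**(F2)** [AN], [CH, §§6, 8]. We have $H_2(\mathrm{SL}_2(A_2))\cong\mathbb Z$. The group $H_3(\mathrm{SL}_2(A_2))$ has order 72, and $\kappa$ maps it onto $\mathbb Z/24$. The map $\kappa$ is invariant under every $\langle u\rangle$, and $\kappa(\mathcal K(\mathbb Q))\subset\mathbb Z/4$. The image of $H_3(\langle w\rangle)$ lies in $\mathcal K(\mathbb Z)$, and $\kappa$ maps it onto $\mathbb Z/4$.

**(F3)** [H2, Theorem 6.12]. If $6\mid m$, then $H_2(\mathrm{SL}_2(\mathbb Z[1/m]))\cong\mathbb Z\oplus\bigoplus_{p\mid m}\mathbb Z/(p-1)$.

**(F4)** [Br, VI.9], [H1, §3]. Let $k$ be a finite field of characteristic $p$. Away from $p$, the cohomology of $\mathrm{SL}_2(k)$ has period dividing 4. So for every subgroup $H$:

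* $H_2(H)[1/p]=0$;
* $H_3(H)[1/p]$ is cyclic, of order the prime-to-$p$ part of $|H|$;
* $H_3(H)[1/p]$ injects into $H_3(\mathrm{SL}_2(k))[1/p]$.

**(F5)** [BS]. Finite-index subgroups of $\mathrm{SL}_2(\mathbb Z[1/m])$ have finitely generated homology in each degree.

In §6 we also quote some differentials of (2.1).

## 3. Residues

Let $k=\mathbb F_q$ have characteristic $p$, where $q$ is odd or $q=2$. Put $P=\mathbb P^1(k)$ and $\bar G=\mathrm{SL}_2(k)$, with subgroups $\bar T,\bar N,\bar B$. Define
$$\mathrm{St}=\ker(\mathbb Z[P]\to\mathbb Z),\qquad \Phi(X)=(X\otimes\mathrm{St})_{\bar G}$$
for a $\bar G$-module $X$. Let $e=(0)-(\infty)\in\mathrm{St}$, and let $\mathbb Z^-$ be the $\bar N$-module $\mathbb Ze$. As a $\bar B$-module, $\mathrm{St}\cong\mathrm{Ind}_{\bar T}^{\bar B}\mathbb Z$, with generator $e$.

**Lemma 3.1.**

1. *$\Phi$ is right exact and kills trivial modules.*
2. *For $i\ge1$, the group $H_i(\bar G,X\otimes\mathrm{St})$ has no $p$-torsion. It vanishes if $X$ is a $p$-group.*
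3. *$H_2(\bar G,\mathrm{St})\cong H_3(\bar G)/H_3(\bar B)\cong\mathbb Z/(q+1)$, and $|H_1(\bar G,\mathrm{St})|$ divides $q-1$.*
4. *$H_2(\bar N,\mathbb Z^-)$ has order 2. For odd $q$ it injects into $H_2(\bar G,\mathrm{St})$.*

*Proof.* (1) By 2-transitivity, all differences $(x)-(y)$ with $x\ne y$ have the same class in $\mathrm{St}_{\bar G}$. Using three points, this class equals twice itself, so it is zero.

(2) The module $\mathrm{St}$ is free over the Sylow $p$-subgroup of translations.

(3) Use the long exact sequence of $0\to\mathrm{St}\to\mathbb Z[\bar G/\bar B]\to\mathbb Z\to0$. By (2) we may invert $p$. Then $\bar B$ has the homology of $\bar T$, and (F4) applies.

(4) In the same way, $H_2(\bar N,\mathbb Z^-)=H_3(\bar N)/H_3(\bar T)$. For odd $q$, apply (F4). For $q=2$, we have $\bar N=\mathbb Z/2$ and $\bar T=1$. ∎

Let $F$ be a field with a discrete valuation, with valuation ring $O$, uniformizer $\pi$ and residue field $k$. Consider its Bruhat–Tits tree [Se, II.1]. Put $v_i=[\pi^iO\oplus O]$ and $g=\mathrm{diag}(\pi,1)$, so that $v_1=gv_0$. Let $\mathcal V_0$ and $\mathcal V_1$ be the $\mathrm{SL}_2(F)$-orbits of $v_0$ and $v_1$.

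Define $M$ by the exact sequence
$$0\to M\to\mathbb Z[\mathcal V_0]\to\mathbb Z\to0.\tag{3.1}$$
Because the graph is a tree, $M$ is the direct sum, over $v\in\mathcal V_1$, of the groups of degree-zero combinations of the neighbours of $v$. The neighbours of $v_0$ are indexed by $P$. So Shapiro's lemma and conjugation by $g^{-1}$ give
$$H_i(\mathrm{SL}_2(F),M)\cong H_i(\mathrm{SL}_2(O),\mathrm{St}).$$
The *residue* is the connecting map of (3.1) followed by reduction:
$$\rho:H_3(\mathrm{SL}_2(F))\to H_2(\mathrm{SL}_2(O),\mathrm{St})\to H_2(\bar G,\mathrm{St})\cong\mathbb Z/(q+1).$$
For $F=\mathbb Q$ and $\pi=p$, this is $\rho_p$.

**Lemma 3.2.**

1. *If $\xi\in H_3(\mathrm{SL}_2(O))$, then $\rho(\xi)=0$, and $\rho(\langle\pi\rangle\xi)$ is the image of $\xi$ in $H_3(\bar G)/H_3(\bar B)$.*
2. *For $u\in O^\times$, the maps $\rho\circ\langle u\rangle$ and $\rho$ differ by an automorphism of $\mathbb Z/(q+1)$.*
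3. *$2\rho$ vanishes on the image of $H_3(N(F))$.*
4. *Let $q$ be odd, and let $a\in O^\times$ lift a generator of $k^\times$. Let $A\subset F$ be a ring as in (F1) with $a,\pi\in A^\times$. Then some element of $\mathcal K(A)$ has residue of order 2.*

*Proof.* (1) The sequence (3.1) splits over $\mathrm{SL}_2(O)$, because this group fixes $v_0$. Over $g\,\mathrm{SL}_2(O)g^{-1}$, it contains the sequence $0\to\mathrm{St}\to\mathbb Z[P]\to\mathbb Z\to0$ formed from the neighbours of $v_1$. Both claims follow by naturality.

(2) The matrix $\mathrm{diag}(u,1)$ fixes $v_0$ and commutes with $g$, so it acts on the whole construction.

(3) The group $N(F)$ preserves the line with vertices $v_i$. It is transitive on the even vertices and on the odd vertices. Performing the construction on this line shows that $\rho$, on $H_3(N(F))$, factors through $H_2(\bar N,\mathbb Z^-)$.

(4) Let $\Omega=\langle\alpha,\beta\rangle\rtimes\langle\omega\rangle\cong\mathbb Z^2\rtimes\mathbb Z$, where $\omega$ acts by inversion. Map $\Omega$ to $N(A)$ by
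$$\alpha\mapsto\mathrm{diag}(a,a^{-1}),\qquad\beta\mapsto\mathrm{diag}(\pi,\pi^{-1}),\qquad\omega\mapsto w.$$

We first show that $H_3(\Omega)$ maps into $\mathcal K(A)$. Let $\Omega$ act on $\mathbb R$, with vertex set $\mathbb Z$, through its quotient $\langle\omega\rangle=\mathbb Z$. Send even vertices to $\infty$, odd vertices to $0$, and edges to the corresponding ordered pairs. This is an equivariant, augmentation-preserving chain map from an acyclic one-dimensional complex to $L^\tau_\bullet$. So $H_3(\Omega)$ maps to zero in $E^\infty_{0,3}$.

Now let $\Omega$ act on the line with vertices $v_i$. The stabilizers of $v_0$ and $v_1$ are the Klein bottle groups $\Omega_0=\langle\alpha,\omega\rangle$ and $\Omega_1=\langle\alpha,\gamma\rangle$, where $\gamma=\beta\omega$. Since $H_2(\Omega_0)=0$, the connecting map $H_3(\Omega)\to H_2(\Omega_1,\mathbb Z^-)$ is onto.

The map $\Omega_1\to\bar N$ sends $\alpha$ to a generator of $\bar T$ and $\gamma$ to $w$. So a presentation complex of $\bar N$ is obtained from the Klein bottle by attaching one 2-cell along $\alpha^{(q-1)/2}\gamma^{-2}$. With coefficients in $\mathbb Z^-$, the 2-cell of the Klein bottle has boundary zero. The new cell has boundary $\frac{q-1}2\alpha\ne0$. Hence $H_2(\Omega_1,\mathbb Z^-)\to H_2(\bar N,\mathbb Z^-)$ is onto. Lemma 3.1(4) finishes the proof. ∎

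## 4. The second homology of a congruence subgroup

Throughout this section, $p$ is an odd prime, $k=\mathbb F_p$, and $A=A_{p-1}$. Put
$$G=\mathrm{SL}_2(A),\qquad\Gamma=\ker(G\to\bar G),\qquad U=\ker(A^\times\to k^\times).$$
Both reduction maps are onto. The group $U$ is free abelian of finite rank.

**Theorem 4.1.** *$H_1(\Gamma)$ is a finite $p$-group, and $\Phi(H_2(\Gamma))=0$.*

### 4.1. Generators of $U$

**Lemma 4.2.** *$U$ is generated by the elements $a_b=(b-p)/b$ with $0<b<p$. Each of them satisfies $1+a_b\in A^\times$.*

This is a variant of Tate's lemma [Mi, §11]. A similar rigidity under $b\mapsto p-b$ is used in [Ma].

*Proof.* We have $1+a_b=(2b-p)/b$ and $0<|2b-p|<p$. This proves the second claim.

Let $X=A^\times/\langle a_b:0<b<p\rangle$. Each $c\in k^\times$ has two integer representatives of absolute value less than $p$. They have the same class $f(c)\in X$. Clearly $f(rr')=f(r)f(r')$ for nonzero integers $r,r'$ with $|rr'|<p$.

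We show that $f(mc)=f(m)f(c)$ for all $c\in k^\times$, by induction on $m=1,\dots,p-1$. Let $m\ge2$. By Dirichlet's pigeonhole argument there are integers $j,r$ with
$$1\le j<m,\qquad r\equiv jc\pmod p,\qquad |r|\le p/m.$$
Since $p$ is prime, $0<|mr|<p$. Using the induction hypothesis for $j$ twice, we get
$$f(j)f(mc)=f(mr)=f(m)f(r)=f(m)f(j)f(c).$$
Cancelling $f(j)$ completes the induction.

Thus $f:k^\times\to X$ is a homomorphism. It is onto, because $-1$ and the primes below $p$ generate $A^\times$. So $|X|\le p-1=[A^\times:U]$, and the $a_b$ generate $U$. ∎

### 4.2. A module attached to harmonic quadruples

Let $\mathcal E$ be the set of two-element subsets of $P$. For a ring $\Lambda$, put
$$Z_\Lambda=\ker\big(\Lambda[\mathcal E]\to\Lambda[P]\big),\qquad\{x,y\}\mapsto(x)+(y).$$
This module contains
$$R=\{\infty,1\}+\{1,0\}+\{0,-1\}+\{-1,\infty\}-2\{\infty,0\}-2\{1,-1\}.$$
Let $\bar Z_\Lambda$ be the quotient of $Z_\Lambda$ by the span of the $\mathrm{PGL}_2(k)$-translates of $R$.

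**Lemma 4.3.**

1. *$\bar G$ acts trivially on $\bar Z_{\mathbb F_2}$.*
2. *$\Phi(\bar Z_{\mathbb Z[1/2]})=0$.*

*Proof.* (1) A linear form on $\bar Z_{\mathbb F_2}$ is given by a function $\theta:\mathcal E\to\mathbb F_2$ that kills all translates of $R$. It is taken modulo functions of the form $f(x)+f(y)$. So we may assume that $\theta(\infty,c)=0$ for all $c\in k$.

The translate of $R$ by $z\mapsto c+dz$ then gives $\theta(c,c+d)=\theta(c-d,c)$. Since $d$ generates the additive group of $k$, the value $\theta(c,c+d)$ is independent of $c$. So translations act trivially on the dual of $\bar Z_{\mathbb F_2}$. Their conjugates generate $\bar G$.

(2) By finite generation, it suffices to show that $\Phi(\bar Z_\Lambda)=0$ for $\Lambda=\mathbb F_\ell$ and every odd prime $\ell$. Here we use that $\Lambda[\mathcal E]\to\Lambda[P]$ is onto when 2 is invertible, so that $Z_\Lambda$ commutes with reduction modulo $\ell$.

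*Step 1: $\Phi(Z_\Lambda)\to\Phi(\Lambda[\mathcal E])$ is injective.* By Shapiro's lemma, $H_1(\bar G,\Lambda[P]\otimes\mathrm{St})=H_1(\bar T,\Lambda)$. It is generated by the classes $[t]\otimes(\infty)\otimes e$ with $t\in\bar T$. The class $[t]\otimes\{\infty,0\}\otimes e$ maps to
$$[t]\otimes(\infty)\otimes e+[t]\otimes(0)\otimes e .$$
Conjugation by $w$ inverts $t$ and negates $e$, so the two summands are equal. Hence $H_1(\bar G,\Lambda[\mathcal E]\otimes\mathrm{St})\to H_1(\bar G,\Lambda[P]\otimes\mathrm{St})$ is onto. The long exact sequence gives the claim.

*Step 2: reduction to one function.* Let $S^*=\mathrm{Hom}(\mathrm{St},\Lambda)$, the module of functions $P\to\Lambda$ modulo constants. By Step 1, every $\bar G$-map $Z_\Lambda\to S^*$ extends to $\Lambda[\mathcal E]$. So we must show that a $\bar G$-map $\Theta:\Lambda[\mathcal E]\to S^*$ with $\Theta(R)=0$ vanishes on $Z_\Lambda$.

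Such a map is determined by the $\bar N$-invariant element $\Theta(\{\infty,0\})$. The $\bar T$-invariants of $S^*$ have basis $\delta_0,\delta_\infty,\eta$. Here $\delta_x$ is the indicator function of $x$, and $\eta$ is the Legendre symbol, extended by zero at $0$ and $\infty$. The $\bar N$-invariants are therefore spanned by $\delta_0+\delta_\infty$, together with $\eta$ if $p\equiv1\pmod 4$.

The map given by $\delta_0+\delta_\infty$ factors through $\Lambda[P]$, so it kills $Z_\Lambda$. It remains to show, for $p\equiv1\pmod4$, that the map given by $\eta$ does not kill $R$.

*Step 3: that function is not constant.* The map given by $\eta$ sends $\{x,y\}$ to the function
$$z\mapsto\eta\big(\det(x,y)\det(y,z)\det(z,x)\big).$$
The image $f$ of $R$ satisfies $f(\infty)=2-2\eta(2)$. For $z\in k$ it satisfies
$$f(z)=(1+\eta(z))\big(\eta(z-1)+\eta(z+1)\big)-2\eta(z)-2\eta(2)\eta(z^2-1).$$

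If $\eta(2)=-1$, then $f(\infty)=4$ and $f(1)=-4$.

If $\eta(2)=1$, then $f(\infty)=0$. The $(p-1)/2$ non-residues lie among the $p-3$ integers $2,\dots,p-2$, so two of them are consecutive. Thus there is $z$ with $\eta(z-1)=1$ and $\eta(z)=\eta(z+1)=-1$. For this $z$ we have $f(z)=4$.

In both cases $f$ is non-constant modulo $\ell$. ∎

### 4.3. The projective congruence subgroup

Put $\Delta=\ker(\mathrm{PGL}_2(A)\to\mathrm{PGL}_2(k))$. The determinant gives an exact sequence
$$1\to\Gamma\to\Delta\to Q\to1,$$
where $Q$ is the image of $U$ in $A^\times/A^{\times2}$. It is a finite elementary abelian 2-group.

For $s=0,1,2$, the group $\mathrm{PGL}_2(A)$ is transitive on the ordered $s$-simplices of $Y=Y(A)$. The stabilizers of $(\infty)$, $(\infty,0)$ and $(\infty,0,1)$ are $A\rtimes A^\times$, $A^\times$ and $1$. The group and these stabilizers surject onto their analogues over $k$. This has the following consequences.

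* For $s\le2$, the $\Delta$-orbits of ordered $s$-simplices correspond bijectively to $(s+1)$-tuples of distinct points of $P$.
* An element of $\Delta$ that preserves a simplex fixes its vertices.
* The stabilizers in $\Delta$ of a vertex, an edge and a triangle are isomorphic to $pA\rtimes U$, $U$ and $1$.

The stabilizer $\Delta_\infty$ has the *multiplier* homomorphism to $U$, sending $z\mapsto uz+b$ to $u$. By conjugation this defines a multiplier at every vertex. An element fixing an edge has mutually inverse multipliers at the two ends.

Let $C_\bullet$ be the oriented chain complex of $Y$. By (F1), the sequence $C_2\to C_1\to C_0\to\mathbb Z\to0$ is exact. For a $Q$-module $X$, consider the spectral sequence
$$E^1_{t,s}=H_t(\Delta,C_s\otimes X).\tag{4.1}$$
In degrees 1 and 2 its abutment surjects onto $H_*(\Delta,X)$.

Let $G$ act on $\Delta$ by conjugation, on $C_\bullet$ naturally, and on $X$ trivially. Then (4.1) is a spectral sequence of $\bar G$-modules.

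Call a $\bar G$-module *unipotent* if it has a finite filtration with trivial quotients. Unipotent modules are closed under subquotients and extensions, and $\Phi$ kills them.

### 4.4. Trivial coefficients

**Proposition 4.4.**

1. *$H_1(\Delta,\mathbb F_2)$ and $H_2(\Delta,\mathbb F_2)$ are unipotent.*
2. *$H_1(\Delta,\mathbb Z[1/2])$ is killed by $p$, and $\Phi(H_2(\Delta,\mathbb Z[1/2]))=0$.*

*Proof.* Take $X=\Lambda$ in (4.1), where $\Lambda$ is $\mathbb F_2$ or $\mathbb Z[1/2]$. All of $\mathrm{PGL}_2(k)$ acts on the spectral sequence.

*The terms with $t=0$.* The complex $(C_\bullet)_\Delta$ maps to the chain complex of the full simplex on $P$. This map is bijective in degrees $\le2$. It is onto in degree 3, because $(\infty,0,1,z)$ is a simplex of $Y$ for $z=2,\dots,p-1$. Hence $E^2_{0,1}=E^2_{0,2}=0$.

*The vertex terms.* The group $pA$ is torsion-free of rank one, so its homology vanishes above degree 1. The multiplier map $H_t(\Delta_\infty,\Lambda)\to H_t(U,\Lambda)$ is onto, and its kernel is therefore a quotient of $H_{t-1}(U,pA\otimes\Lambda)$. Let $W_t$ be this kernel induced from $\bar B$ to $\bar G$. Then
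$$0\to W_t\to E^1_{t,0}\to\Lambda[P]\otimes H_t(U,\Lambda)\to0$$
is exact.

If $\Lambda=\mathbb F_2$, then $W_t=0$, since $2\in A^\times$.

If $\Lambda=\mathbb Z[1/2]$, then $W_t$ is killed by $a_1-1=-p$. We claim also that $\Phi(W_2)=0$. This group is a quotient of $H_1(U,pA)_{\bar T}$. For $p\ge5$ the latter vanishes, because $\mathrm{diag}(2,1/2)$ acts as multiplication by 4. For $p=3$ we have $U=\langle-2\rangle$, and $H_1(U,3A)=(3A)^U=0$.

Inversion acts on $H_t(U,\Lambda)$ by $(-1)^t$. So, modulo $W_t$, the image of $d^1$ is spanned by the elements $((-1)^t(y)-(x))\otimes\zeta$ with $x\neq y$ and $\zeta\in H_t(U,\Lambda)$. We obtain exact sequences
$$W_2\to E^2_{2,0}\to H_2(U,\Lambda)\to0,\qquad W_1\to E^2_{1,0}\to U\otimes\Lambda/2\Lambda\to0,$$
with trivial action on the right-hand terms.

This proves the claims about $H_1$. It also shows that $E^\infty_{2,0}$ is a trivial module for $\Lambda=\mathbb F_2$, and is killed by $\Phi$ for $\Lambda=\mathbb Z[1/2]$. Only $E^\infty_{1,1}$ remains.

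*The edge term.* We identify $E^1_{1,1}$ with $\Lambda[\mathcal E]\otimes U$ as follows. An oriented edge $(x,y)$, together with an element of its stabilizer having multiplier $u$ at $x$, corresponds to $\{\bar x,\bar y\}\otimes u$. Reversing the edge changes its sign and inverts $u$. So the identification is well defined and equivariant.

Triangle stabilizers are trivial, so $E^1_{1,2}=0$. By the description of $d^1$ above,
$$E^2_{1,1}\subset Z_\Lambda\otimes U,\qquad (Z_\Lambda\otimes U)/E^2_{1,1}\hookrightarrow W_1.\tag{4.2}$$

*Claim: for each $a=a_b$, the element $R\otimes a$ lies in the image of $d^2:E^2_{0,3}\to E^2_{1,1}$.*

By naturality we may compute with $\Lambda=\mathbb Z$. The computation is a version of the Dehn invariant of an ideal tetrahedron (compare [DS]).

Let $D$ be the abelian group generated by symbols $(x,y;z)$, one for each ordered triangle of $Y$, with relations $(y,x;z)=-(x,y;z)$. It is a free $\mathbb Z\Delta$-module. Forgetting $z$ gives a surjection $D\to C_1$. Let $J$ be its kernel.

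Define a $\Delta$-invariant map $c:J\to\mathbb Z[\mathcal E]\otimes A^\times$ by
$$c\big((x,y;z')-(x,y;z)\big)=\{\bar x,\bar y\}\otimes[x,y;z,z'],$$
where the cross-ratio is normalized by $[\infty,0;z,z']=z'/z$. Up to sign, the composite of $c$ with the connecting map $H_1(\Delta,C_1)\to J_\Delta$ is the inclusion of $\mathbb Z[\mathcal E]\otimes U$.

The boundary map $C_2\to C_1$ lifts to the equivariant map
$$\tilde\partial:C_2\to D,\qquad \tilde\partial(x,y,z)=(x,y;z)+(y,z;x)+(z,x;y).$$
Suppose $\sigma\in C_3$ satisfies $\partial\sigma=\sum(g_i-1)\tau_i$ with $g_i\in\Delta$. Up to sign, $d^2\sigma$ is represented by $\sum[g_i]\otimes\partial\tau_i$. The image of this class in $J_\Delta$ is, up to sign, $\sum(g_i-1)\tilde\partial\tau_i=\tilde\partial\partial\sigma$. Therefore
$$d^2\sigma=\pm c(\tilde\partial\partial\sigma).$$

For $\sigma_x=(\infty,0,1,x)$, collecting the two terms at each of the six edges gives
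$$\begin{aligned}c(\tilde\partial\partial\sigma_x)={}&(\{\infty,0\}+\{1,\bar x\})\otimes x+(\{\infty,1\}+\{0,\bar x\})\otimes(1-x)^{-1}\\&+(\{\infty,\bar x\}+\{0,1\})\otimes(1-x^{-1}).\end{aligned}$$

Take $x=-a$. By Lemma 4.2, both $\sigma_x$ and $\sigma_{1/x}$ are simplices of $Y$. Both reduce to $(\infty,0,1,-1)$. Their corresponding faces are therefore $\Delta$-equivalent, so $\sigma_x-\sigma_{1/x}$ defines a class in $E^2_{0,3}$.

The ratios of the three parameters of $\sigma_x$ to those of $\sigma_{1/x}$ are $a^2$, $a^{-1}$ and $a^{-1}$. Hence $d^2(\sigma_x-\sigma_{1/x})=\pm R\otimes a$. This proves the claim.

Now combine the claim, its $\mathrm{PGL}_2(k)$-translates, Lemma 4.2 and (4.2). They show that $E^\infty_{1,1}$ is a quotient of a submodule $X'\subset\bar Z_\Lambda\otimes U$, where $(\bar Z_\Lambda\otimes U)/X'$ is killed by $p$.

For $\Lambda=\mathbb F_2$, the module $X'$ is trivial by Lemma 4.3(1). For $\Lambda=\mathbb Z[1/2]$, Lemma 3.1(2) shows that $\Phi(X')$ injects into $\Phi(\bar Z_\Lambda)\otimes U$. This group is zero by Lemma 4.3(2). ∎

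### 4.5. Twisted coefficients

**Proposition 4.5.** *Let $\chi:Q\to\{\pm1\}$ be a non-trivial character, and let $\Lambda_\chi$ be $\mathbb Z[1/2]$ with action $\chi$. Then $H_1(\Delta,\Lambda_\chi)=0$, and $\bar G$ acts trivially on $H_2(\Delta,\Lambda_\chi)$.*

*Proof.* Extend $\chi$ to $A^\times/A^{\times2}$, and hence to $\mathrm{PGL}_2(A)$. By Lemma 4.2, choose $a=a_b$ with $\chi(a)=-1$.

The element $a$ of the abelian group $U$ acts on $\Lambda_\chi$ by $-1$ and on $pA\otimes\Lambda_\chi$ by $-a$. Since $2$ and $1+a$ are invertible, both modules have zero $U$-homology. So all terms of (4.1) with $s\le1$ vanish. Thus $H_1(\Delta,\Lambda_\chi)=0$, and $H_2(\Delta,\Lambda_\chi)$ is a quotient of
$$X''=\mathrm{coker}\big((C_3\otimes\Lambda_\chi)_\Delta\to(C_2\otimes\Lambda_\chi)_\Delta\big).$$
As a $\mathbb Z[1/2][\mathrm{PGL}_2(k)]$-module, $X''$ is generated by $\tau=(\infty,0,1)$.

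Put $x=-a$ and $y=1/x$. The transformations carrying $\tau$ to $(\infty,0,x)$, $(\infty,1,x)$ and $(0,1,x)$ have determinants $x$, $x-1$ and $x(x-1)$ modulo squares. Also $x/y=a^2$ and $(x-1)/(y-1)=a$. So in $X''$,
$$(\infty,0,y)=(\infty,0,x),\quad(\infty,1,y)=-(\infty,1,x),\quad(0,1,y)=-(0,1,x).$$
Adding the relations $\partial\sigma_x=0$ and $\partial\sigma_y=0$ gives $2(\infty,0,x)=2\tau$.

Thus the element $z\mapsto-z$ of $\mathrm{PGL}_2(k)$ preserves $\tau$ up to sign. So do $z\mapsto1-z$ and $z\mapsto1/z$, which permute its vertices. These three maps generate a group containing $\mathrm{PSL}_2(k)$.

Since $\bar G$ is generated by elements of odd order, it fixes $\tau$. Since $\mathrm{PSL}_2(k)$ is normal in $\mathrm{PGL}_2(k)$, it fixes all translates of $\tau$ as well. ∎

### 4.6. Proof of Theorem 4.1

By Shapiro's lemma, $H_i(\Gamma,\Lambda)=H_i(\Delta,\Lambda[Q])$ as $\bar G$-modules.

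We have $\mathbb Z[1/2][Q]=\bigoplus_\chi\Lambda_\chi$, summed over all characters of $Q$. By Propositions 4.4(2) and 4.5, the group $H_1(\Gamma)[1/2]$ is killed by $p$, and $\Phi(H_2(\Gamma))[1/2]=0$.

Since $Q$ is a 2-group, $\mathbb F_2[Q]$ has a filtration with quotients $\mathbb F_2$. By Proposition 4.4(1), the modules $H_1(\Gamma,\mathbb F_2)$ and $H_2(\Gamma,\mathbb F_2)$ are unipotent. So is the submodule $H_2(\Gamma)/2$ of the latter. Hence $\Phi(H_2(\Gamma))/2=0$.

Next consider the exact sequence
$$H_2(\bar G,\mathbb F_2)\to H_1(\Gamma,\mathbb F_2)_{\bar G}\to H_1(G,\mathbb F_2).$$
The left term vanishes by (F4) and because $\bar G^{\mathrm{ab}}$ has odd order. The right term vanishes because $A$ is Euclidean, so that $G$ is generated by its two elementary subgroups, which are 2-divisible. A unipotent module with zero coinvariants is zero. Hence $H_1(\Gamma)/2=0$.

By (F5), both $H_1(\Gamma)$ and $\Phi(H_2(\Gamma))$ are finitely generated. The theorem follows. ∎

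**Corollary 4.6.** *Reduction gives an isomorphism $H_2(G,\mathrm{St})\cong H_2(\bar G,\mathrm{St})\cong\mathbb Z/(p+1)$. The order of $H_1(G,\mathrm{St})$ divides $(p-1)p^j$ for some $j$.*

*Proof.* Use the Hochschild–Serre spectral sequence $E^2_{i,j}=H_i(\bar G,H_j(\Gamma)\otimes\mathrm{St})$. By Theorem 4.1 and Lemma 3.1(2), we have $E^2_{0,2}=E^2_{1,1}=0$, and $E^2_{0,1}$ is a finite $p$-group. The differential from $E^2_{2,0}=\mathbb Z/(p+1)$ to $E^2_{0,1}$ is therefore zero. Now apply Lemma 3.1(3). ∎

## 5. Proof of Theorem A

*The case $n=2$.* Let $\xi\in H_3(\mathrm{SL}_2(\mathbb Z))$ be the image of a generator of $H_3$ of a subgroup of order 3. That subgroup injects into $\mathrm{SL}_2(\mathbb F_2)$. By Lemma 3.2(1) and (F4), the element $\langle2\rangle\xi-\xi$ of $\ker\kappa$ has non-zero residue at 2. By (F2), the map $(\kappa,\rho_2)$ is thus a surjection between groups of order 72.

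*The inductive step.* The ring $A_n$ changes only when $n$ is prime. So let $p$ be an odd prime, and put $G=\mathrm{SL}_2(A_{p-1})$ and $G'=\mathrm{SL}_2(A_p)$.

In the tree at $p$, the stabilizers of $v_0$ and $v_1$ in $G'$ are $G$ and $gGg^{-1}$. Each is transitive on the neighbours of its vertex. Hence $G'$ is transitive on $\mathcal V_0$ and on $\mathcal V_1$. So (3.1) gives an exact sequence
$$H_3(G)\to H_3(G')\to H_2(G,\mathrm{St})\to H_2(G)\xrightarrow{\ \varphi\ }H_2(G')\to H_1(G,\mathrm{St}).$$
By Corollary 4.6, the third term is $\mathbb Z/(p+1)$, and the map into it is $\rho_p$. In particular, $|\ker\varphi|$ divides $p+1$.

We claim that $\varphi$ is injective. For $p=3$ this holds because $H_2(G)\cong\mathbb Z$.

Let $p\ge5$. By (F3), both $H_2(G)$ and $H_2(G')$ have rank one, and their torsion subgroups $S,S'$ satisfy $|S'|=(p-1)|S|$. Since $\ker\varphi$ is finite, $\varphi$ is injective modulo torsion. So $S'/\varphi(S)$ embeds in $\mathrm{coker}\,\varphi$. The group $S'/\varphi(S)$ has order $(p-1)|\ker\varphi|$. By Corollary 4.6, $|\ker\varphi|$ is therefore a power of $p$. As it also divides $p+1$, it equals 1.

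We now have an exact sequence
$$H_3(G)\to H_3(G')\xrightarrow{\ \rho_p\ }\mathbb Z/(p+1)\to0.$$
By induction, $(\kappa,(\rho_\ell)_{\ell<p})$ is an isomorphism on $H_3(G)$. It follows that $(\kappa,(\rho_\ell)_{\ell\le p})$ is an isomorphism on $H_3(G')$.

Finally, $\rho_p$ vanishes on $H_3(\mathrm{SL}_2(A_n))$ for $p>n$. The case $n=\infty$ follows by taking the direct limit. ∎

## 6. Proof of Theorem B

In this section $E$ denotes the spectral sequence (2.1). Let $I$ be the augmentation ideal of $\mathbb Z[A^\times/A^{\times2}]$. For $y\in I$, let $\bar y$ be its image in $A^\times/A^{\times2}$ under $\langle u\rangle-1\mapsto u$. We quote the following from [CH, §5 and Appendix A.2].

* $E^2_{0,2}$ is a quotient of $I$, and $E^2_{1,2}$ is a quotient of $I\otimes\{\pm1\}$.
* The Pontryagin product $z\mapsto z*(-1)$ with the central element $-1$ acts on the spectral sequence. It sends $y$ to $y\otimes(-1)$.
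* For $A=\mathbb Q$, we have $d^2(y)=\bar y$ in $E^2_{1,0}=\mathbb Q^\times/\mathbb Q^{\times2}$.
* For $A=A_n$ with $2\le n\le\infty$, we have $E^2_{2,0}=\wedge^2A^\times$ and $d^2(y\otimes(-1))=\bar y\wedge(-1)$.
* Over $\mathbb Z$, the element $(\langle-1\rangle-1)\otimes(-1)$ is killed by $d^2$, so it is a permanent cycle.

**Lemma 6.1.** *$2\rho_p(\mathcal K(\mathbb Q))=0$ for every prime $p$.*

*Proof.* Let $\mathcal F_s$ be the filtration of $H_3(\mathrm{SL}_2(\mathbb Q))$ given by (2.1). Then $\mathcal K(\mathbb Q)=\mathcal F_2$.

Let $\xi\in\mathcal F_2$ have image $y\otimes(-1)$ in $E^\infty_{1,2}$. Then $\bar y\wedge(-1)=0$ in $\wedge^2\mathbb Q^\times$, which forces $\bar y=\pm1$. By the last quoted fact, we can subtract a class coming from $\mathcal K(\mathbb Z)$ and assume that $\bar y=1$. This does not change any residue.

Now $d^2(y)=0$, so $y$ is the image of some $z\in H_2(\mathrm{SL}_2(\mathbb Q))$. Then $\xi-z*(-1)\in\mathcal F_1$. The class $z*(-1)$ is killed by 2, so it remains to treat $\mathcal F_1$.

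The group $\mathcal F_1$ is the image of the third hyperhomology of $\mathrm{SL}_2(\mathbb Q)$ with coefficients in $[L_1\to L_0]$. Consider the $N(\mathbb Q)$-subcomplex spanned by $(\infty)$, $(0)$, $(\infty,0)$ and $(0,\infty)$. We have $H_*(T(\mathbb Q))\cong H_*(B(\mathbb Q))$, because $\mathrm{diag}(2,1/2)$ acts on the unipotent subgroup $\mathbb Q$ by 4. By Shapiro's lemma, the inclusion of this subcomplex therefore induces an isomorphism on hyperhomology.

So $\mathcal F_1$ lies in the image of $H_3(N(\mathbb Q))$, and Lemma 3.2(3) applies. ∎

*The kernel.* By Lemma 6.1 and (F2), the isomorphism of Theorem A carries $\mathcal K(A_n)$ into
$$\mathbb Z/4\oplus\bigoplus_{2<p\le n}\mathbb Z/2.$$
The image of $H_3(\langle w\rangle)$ has zero residues, so it supplies the summand $\mathbb Z/4$. For each odd $p\le n$, Lemma 3.2(4) supplies an element of $\mathcal K(A_p)$ whose residue at $p$ has order 2. Its residues at all larger primes vanish. By induction on $p$, these elements generate the whole displayed group. This determines $\mathcal K(A_n)$, and hence $\mathcal{RB}(A_n)$.

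*The pre-Bloch group.* Let $n$ be finite and $A=A_n$. We have $E^2_{1,1}=0$ by [CH, §3]. So $\mathcal{RP}(A)/\mathcal{RB}(A)$ is an extension of the image of $\lambda_1=d^1:\mathcal{RP}(A)\to I$ by the image of $d^3:E^3_{0,3}\to E^3_{2,0}$.

The group $I$ is free of rank $2^{h+1}-1$. The group $E^3_{2,0}=\wedge^2A^\times/(A^\times\wedge(-1))$ is free of rank $\binom h2$. Thus $\mathcal{RP}(A)/\mathcal{RB}(A)$ is free, and it remains to find its rank.

Over $\mathbb Q$, the image of $\lambda_1$ is the ideal generated by the elements $(\langle x\rangle-1)(\langle1-x\rangle-1)$ [CH, §§2, 5]. These are killed by the ring homomorphism $\langle u\rangle\mapsto\mathrm{sign}(u)$. By functoriality, $E^2_{0,2}=I/\mathrm{im}\,\lambda_1$ has rank at least one for $A$.

The group $E^2_{1,0}=B(A)^{\mathrm{ab}}/T(A)^2$ is finite, so $E^\infty_{0,2}$ has the same rank as $E^2_{0,2}$. By (F2) and (F3), $H_2(\mathrm{SL}_2(A))$ has rank one. Therefore $E^2_{0,2}$ has rank exactly one, and $E^\infty_{2,0}$ is finite. So the two images have ranks $2^{h+1}-2$ and $\binom h2$. ∎

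## 7. Proof of Theorem C

(1) Every class in $H_3(\mathrm{SL}_2(F))$ comes from $\mathrm{SL}_2(O_v)$ for all but finitely many places $v$. By Lemma 3.2(1), a finitely generated subgroup therefore has zero residue at almost all places. By Lemma 3.2(4), $\mathcal K(F)$ has non-zero residue at every finite place of odd residue characteristic. So $\mathcal K(F)$ is not finitely generated. The left-hand term of (BW) is finite, so (BW) fails.

(2) Put $\mathcal H=H_3(\mathrm{SL}_2(\mathbb Q))$ and $\mathcal H_n=H_3(\mathrm{SL}_2(A_n))$. Fix a finite $n\ge2$ and let $m=|\mathcal H_n|$. Choose a prime $p>n$ with $p\equiv-1\pmod{2m}$.

Let $r:\mathcal H\to\mathbb Z/2$ be $\rho_p$ reduced modulo 2, and let $r'=r\circ\langle p\rangle$. By Theorem A, $r\ne0$. By Lemma 3.2(2), both $r$ and $r'$ are invariant under $\mathbb Z_{(p)}^\times$.

Both maps vanish on $\mathcal H_n$. For $r$ this is Lemma 3.2(1). For $r'$, note that the image of $\mathcal H_n$ in $H_3(\mathrm{SL}_2(\mathbb F_p))[1/p]=\mathbb Z/(p^2-1)$ is killed by $m$. Since $2m\mid p^2-1$, this image consists of multiples of 2. Now apply Lemma 3.2(1) again.

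If $r=r'$, then $r$ is $\mathbb Q^\times$-invariant. Otherwise $r+r'$ is non-zero and $\mathbb Q^\times$-invariant. In either case, some non-zero homomorphism on $\mathcal H_{\mathbb Q^\times}$ vanishes on the image of $\mathcal H_n$. This holds for every $n$, and $\mathcal H=\bigcup_n\mathcal H_n$. Hence $\mathcal H_{\mathbb Q^\times}$ is infinite. ∎

**Remark 7.1.** The failure of (BW) can also be checked directly. Let $p\equiv3\pmod4$, and let $F$ be $\mathbb Q$ or $\mathbb Q_p$. Let $\xi$ be the image of a generator of $H_3(\langle w\rangle)$. Then $\xi$ and $\langle p\rangle\xi$ lie in $\mathcal K(F)$ and have the same order.

By Lemma 3.2(1), $\rho(\xi)=0$. On the other hand, $\rho(\langle p\rangle\xi)$ is the class of an element of order 4 of $\mathbb Z/(p^2-1)$ modulo the subgroup of order $p-1$. This class is non-zero. So $\mathcal K(F)$ is not cyclic.

For $F=\mathbb Q_p$, this is incompatible with the refined Bloch–Wigner sequence stated in the preprint [TP, Theorem 8.7] for non-dyadic local fields in which $-1$ is not a square. We use no result of [TP].

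## References

[AN] A. Adem, N. Naffah, *On the cohomology of SL₂(ℤ[1/p])*, London Math. Soc. Lecture Note Ser. 252 (1998), 1–9.

[BE] A. T. Bui, G. Ellis, *The homology of SL₂(ℤ[1/m]) for small m*, J. Algebra 408 (2014).

[Br] K. S. Brown, *Cohomology of Groups*, Springer, 1982.

[BS] A. Borel, J.-P. Serre, *Cohomologie d'immeubles et de groupes S-arithmétiques*, Topology 15 (1976).

[CH] R. Cuitun Coronado, K. Hutchinson, *Bloch groups of rings*, arXiv:2201.04996.

[DS] J. L. Dupont, C.-H. Sah, *Scissors congruences II*, J. Pure Appl. Algebra 25 (1982), 159–195.

[H1] K. Hutchinson, *A Bloch–Wigner complex for SL₂*, J. K-Theory 12 (2013), 15–68.

[H2] K. Hutchinson, *The second homology of SL₂ of S-integers*, J. Number Theory 159 (2016); arXiv:1412.0953.

[H3] K. Hutchinson, *The third homology of SL₂(ℚ)*, J. Algebra 570 (2021), 366–396.

[H4] K. Hutchinson, *Bloch groups of local rings with residue field 𝔽₂*, arXiv:2611.16635; *Bloch groups of local rings with residue field 𝔽₃*, arXiv:2611.39774.

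[HT] K. Hutchinson, L. Tao, *The third homology of the special linear group of a field*, J. Pure Appl. Algebra 213 (2009), 1665–1680.

[Ma] A. P. Mangerel, *On a Goldbach-type problem for the Liouville function*, Int. Math. Res. Not. (2024).

[Mi] J. Milnor, *Introduction to Algebraic K-Theory*, Princeton University Press, 1971.

[MRV] B. Mirzaii, B. R. Ramos, T. Verissimo, *The second integral homology of SL₂(ℤ[1/n])*, Rev. Mat. Iberoam. 42 (2026), 1555–1588.

[MT] B. Mirzaii, E. Torres Pérez, *A refined Bloch–Wigner exact sequence in characteristic 2*, J. Algebra 657 (2024), 141–158.

[Mz] B. Mirzaii, *Third homology of SL₂ and the indecomposable K₃*, arXiv:1108.5900.

[Sa] C.-H. Sah, *Homology of classical Lie groups made discrete III*, J. Pure Appl. Algebra 56 (1989).

[Se] J.-P. Serre, *Trees*, Springer, 1980.

[TP] E. Torres Pérez, *Remarks on the refined scissors congruence group and the third homology of SL₂*, arXiv:2608.08890.
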